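\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ri}{{\sf right}}
\newcommand{\dep}{{\sf depth}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}

\title[Chain left-veering open books]{Chain left-veering open books, overtwisted disks and depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define chain left-veering mapping classes and prove that they determine exactly how few times an overtwisted disk can meet the binding of an open book and a closed braid. This extends the twist left-veering criterion of Ito and Kawamuro to a necessary and sufficient condition. We also give a negative answer to their question whether their criterion is sharp.
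\end{abstract}

\maketitle

\section{Introduction}

An open book $(S,\phi)$ determines a closed contact 3-manifold $(M,\xi)$ in which the binding $B$ is a transverse link \cite{Giroux}. A closed braid $L$ is a second transverse link, and it is encoded by its \emph{distinguished monodromy} $\phi_L\in\MCG(S,P)$, where $P$ is the intersection of $L$ with a page. Following Baker and Onaran \cite{BO}, the \emph{depth} of a transverse link is the least number of points in which it meets an overtwisted disk. Our aim is to read the depths of $B$, $L$ and $B\cup L$ from $\phi_L$.

Overtwisted disks can be found from the sobering arcs of Goodman \cite{Goodman}, the non-right-veering arcs of Honda, Kazez and Mati\'c \cite{HKM}, or the overtwisted regions of Wand \cite{Wand}. Each of these criteria becomes necessary only when one may change the open book. In \cite{IK-twist}, Ito and Kawamuro introduced \emph{$(N,k)$-twist left-veering}, a condition on a system of $N$ arcs that generalizes the last two criteria. Their main theorem \cite[Theorem 4.1]{IK-twist} says that \emph{if $\phi_L$ is $(N,k)$-twist left-veering, then some overtwisted disk meets $B$ in $N$ points and $L$ in $k$ points}. It gives four upper bounds for depths \cite[Corollary 5.3]{IK-twist}. They showed that the bounds for the binding are attained in depths one and two, and asked whether all four are equalities \cite[Question 5.4]{IK-twist}.

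In a twist left-veering arc system the arcs first turn to the left around one polygon, and afterwards move only to the right. We make two changes. Left turns and right moves may come in any order, and base points cut off by boundary-parallel arcs need not be counted. We call the resulting condition \emph{$(N,k)$-chain left-veering} (Definition~\ref{def:clv}). It is weaker than twist left-veering, and it admits a converse for the given open book and the given braid.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\em There is an overtwisted disk that meets $B$ in at most $N$ points and $L$ in at most $k$ points if and only if $\phi_L$ is $(N,k)$-chain left-veering.}
\medskip

Consequently all four bounds become equalities when twists are replaced by chains (Corollary~\ref{cor:depth}). We also get a stronger conclusion from the original hypothesis. Let $c(\phi_L,C)$ be the fractional Dehn twist coefficient (FDTC) at a boundary component $C$.

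\medskip
\noindent{\bf Corollary~\ref{cor:miss}.}
{\em If $\phi_L$ is $(N,k)$-twist left-veering, then some overtwisted disk meets $B$ in at most $N$ points, meets $L$ in at most $k$ points, and misses every binding component $C$ with $c(\phi_L,C)>1$.}
\medskip

This is an obstruction to twist left-veering. Together with a lower bound for depth, which comes from the universal cover, it answers the question of Ito and Kawamuro. Their bounds already fail in depth three, and they can fail by any amount.

\medskip
\noindent{\bf Theorem~\ref{thm:gap}} (abridged){\bf .}
{\em Let $d\geq3$ be an integer and $d\leq n\leq\infty$. There is a planar open book whose binding has depth $d$ and for which
\[ \min\{N \mid \phi \mbox{ is $N$-twist left-veering}\}=n. \]
Each of the four inequalities of \cite[Corollary 5.3]{IK-twist} can be strict, with a finite or an infinite right-hand side.}
\medskip

For example, let $S$ be a sphere with four holes $a,b,C',C''$, and let $e$ separate $a,b$ from $C',C''$. Writing $T$ for a right-handed Dehn twist, put
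\begin{equation}\label{eq:example}
\phi_q=T_a\,T_b^{\,q}\,T_{C'}^3\,T_{C''}^3\,T_e^{-4}\qquad(q\geq1).
\end{equation}
We show that the binding has depth exactly $q+1$, that the transverse knot $a$ has depth exactly $q$, and that for $q\geq2$ the monodromy is not twist left-veering at all.

Two lines of earlier work are close to ours. First, the overtwistedness of \eqref{eq:example} is contained in a theorem of Park \cite[Theorem 1.2]{Park}, which builds on \cite{IK-visual}. Park also noticed that his arc systems need not be twist left-veering, because the polygon may be only immersed. What is new here is that no other arc system works, and the value of the depth.

Second, \cite{IK-cover} and \cite[Theorem 5.2]{IK-qveer} describe depth through negative intersections with transverse overtwisted disks. We do not use these results, since we must count $B$ and $L$ separately and keep the braid $L$ fixed. In addition, braiding the boundary of a disk may push other sheets of the disk through the binding and create negative intersections. The uncounted base points in our definition absorb these. The techniques that we borrow, from \cite{Ben,Pav,IK-obf,IK-twist}, are credited where they occur.

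Section~\ref{sec:prelim} collects background. Section~\ref{sec:chains} defines chains and compares them with twists. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:depth} applies it to depth. The examples are in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Open books and closed braids}

Let $S$ be a compact connected oriented surface with non-empty boundary. We write $\psi=\phi_L$ and identify $(M,L)$ with the quotient of $(S,P)\times[0,1]$ in which $(x,1)\sim(\psi(x),0)$ and $\{x\}\times[0,1]$ is collapsed for $x\in\partial S$. The braid may be empty, in which case $\psi=\phi$. The pages are denoted by $S_t$. Near $B$ we use cylindrical coordinates $(z,r,t)$, with $z$ increasing along $B$.

We equip $M$ with a contact form $\alpha$ that is supported by the open book and positive on $L$. Let $h$ be a non-decreasing function of $r$ that equals $r^2$ near $B$ and is constant outside a small neighborhood of $B$. For $\rho\geq0$ the form
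\[ \alpha_\rho=\alpha+\rho\,h\,dt \]
has the same two properties, and the same restriction to the pages. Giroux's uniqueness argument \cite{Giroux}, which takes $\rho$ large and interpolates linearly, keeps $B\cup L$ transverse. Hence the contactomorphism type of $(M,\xi,B,L)$ does not depend on $\alpha$ and is unchanged by braid isotopy.

As in \cite{BO}, an \emph{overtwisted disk} is an embedded disk with Legendrian boundary and $tb=0$. When we count its intersections with a link, they are assumed to be transverse and interior. The minimum of the empty set is $\infty$.

\subsection{Twist left-veering}

An \emph{arc} is oriented and properly embedded in $S\setminus P$, and is taken up to isotopy fixing its ends. It runs from its \emph{base point} to its \emph{terminal point}. It is \emph{essential} if it does not cut off a disk from $S\setminus P$. For arcs with the same base point, $\gamma\prec_\ri\gamma'$ means that $\gamma'$ leaves to the right of $\gamma$ when the two intersect efficiently.

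An \emph{arc system} $\Gamma=(\gamma_1,\dots,\gamma_N)$ consists of disjoint arcs, with base points $\B=\{v_1,\dots,v_N\}$. We write $\Gamma\ll_\ri\Gamma'$ if $\Gamma'\neq\Gamma$ is reached from $\Gamma$ through finitely many systems, each of which lies to the right of the preceding one and meets it only in $\B$.

\begin{definition}[\cite{IK-twist}]\label{def:tlv}
Let $\Gamma$ and $\psi(\Gamma)$ intersect efficiently. A \emph{boundary based region} is an embedded $2N$-gon $R$ whose interior misses $\psi(\Gamma)$ and whose oriented boundary runs, for each $i$ mod $N$, along $\psi(\gamma_i)$ from $v_i$ to a point $x_i$ and then backwards along $\gamma_{i+1}$ to $v_{i+1}$. The \emph{left twist} $\psi^{tw}(\Gamma)=(\delta_1,\dots,\delta_N)$ is the system in which $\delta_i$ follows $\gamma_i$ to $x_{i-1}$ and continues along $\psi(\gamma_{i-1})$.

The class $\psi$ is \emph{$(N,k)$-twist left-veering} if for some $\Gamma$ there is such a region with $k$ punctures and $\psi^{tw}(\Gamma)\ll_\ri\Gamma$. For $(N,k)=(1,0)$ no region is required, and one puts $\delta_1=\psi(\gamma_1)$. We omit $k$ when $P=\emptyset$.
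\end{definition}

We need one property of the FDTC \cite[Section 4]{IK-essential}. If $\gamma$ is an essential arc starting on $C$, then
\begin{equation}\label{eq:fdtc}
\psi(\gamma)\preceq_\ri T_C^m(\gamma)\ \Rightarrow\ c(\psi,C)\leq m,
\qquad
T_C^m(\gamma)\preceq_\ri\psi(\gamma)\ \Rightarrow\ c(\psi,C)\geq m.
\end{equation}

\subsection{Open book foliations}

We follow \cite{IK-obf}. Let $D$ be an oriented disk bounded by a closed braid. Its intersections with the pages form an \emph{open book foliation} if they are radial near the points of $D\cap B$ (\emph{elliptic points}) and all tangencies are saddles (\emph{hyperbolic points}) lying in distinct pages. A regular leaf is an \emph{a-arc} joining a positive elliptic point to $\partial D$, a \emph{b-arc} joining elliptic points of opposite signs, or a \emph{c-circle}.

We regard the negative end of a b-arc as its base point. At a hyperbolic point the leaves change by a band sum. If the band is attached to a b-arc, then the hyperbolic point is positive when the band is on the right of that arc and negative when it is on the left.

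Let $e_\pm$ and $h_\pm$ count the elliptic and hyperbolic points of each sign. By \cite{IK-obf} we have $\chi(D)=(e_++e_-)-(h_++h_-)$ and $sl(\partial D,[D])=-(e_+-e_-)+(h_+-h_-)$. Therefore
\begin{equation}\label{eq:sl}
sl(\partial D,[D])+1=2(e_--h_-).
\end{equation}

\section{Chains of arc systems and chain left-veering}\label{sec:chains}

\subsection{Chains}

\begin{definition}[Moves]
We consider three moves on an arc system $\Gamma$.
\begin{itemize}
\item A \emph{right move} replaces $\gamma_i$ with an arc that starts at $v_i$ on the right of $\gamma_i$ and meets $\Gamma$ only at $v_i$. In particular the terminal point changes.
\item Let $\varepsilon\subset S\setminus P$ be an arc from $v_i$ to $v_j$, $i\neq j$, that meets $\Gamma$ only at its ends and lies there on the left of $\gamma_i$ and of $\gamma_j$. The \emph{exchange} along $\varepsilon$ replaces $\gamma_i$ and $\gamma_j$ with disjoint push-offs of $\varepsilon*\gamma_j$ and $\varepsilon^{-1}*\gamma_i$.
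\item A \emph{crossing} pushes one arc over one puncture, in either direction, in the complement of the other arcs.
\end{itemize}
\end{definition}

\begin{definition}[Chain left-veering]\label{def:clv}
A \emph{chain} for $\psi$ consists of the following data.
\begin{enumerate}
\item A finite sequence of moves that leads from $\psi(\Gamma)$ to $\Gamma$, for some arc system $\Gamma$. We require that at least one move is a right move, and that the graph with vertex set $\B$ and one edge $v_iv_j$ for each exchange is a tree.
\item A possibly empty family of pairwise disjoint \emph{shadows}. A shadow is a closed interval in $\partial S$ which, together with an arc occurring somewhere in the sequence, bounds a disk in $S\setminus P$.
\end{enumerate}
A base point is \emph{exposed} if it lies in none of the chosen shadows. We say that $\psi$ is \emph{$(N,k)$-chain left-veering} if it has a chain with at most $N$ exposed base points and at most $k$ crossings.
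\end{definition}

\subsection{Comparison with twist left-veering}

\begin{proposition}\label{prop:twist}
If $\psi$ is $(N,k)$-twist left-veering, then it has a chain with $N$ base points and $k$ crossings in which no base point on a component $C$ with $c(\psi,C)>1$ is exposed.
\end{proposition}

\begin{proof}
We use the notation of Definition~\ref{def:tlv}. If there is a region $R$, push the part of $\psi(\gamma_N)$ between $v_N$ and $x_N$ over the $k$ punctures of $R$. This leaves an unpunctured polygon and does not affect the arcs $\delta_i$. The exchanges along disjoint arcs in this polygon from $v_N$ to $v_1,\dots,v_{N-1}$, in this order, produce $(\delta_1,\dots,\delta_N)$, as in the proof of \cite[Theorem 4.1]{IK-twist}. Their graph is a tree. In all cases the relation $\psi^{tw}(\Gamma)\ll_\ri\Gamma$ supplies right moves that complete the sequence.

Every $\gamma_i$ is essential. Indeed, an inessential arc is fixed by $\psi$. For $N\geq2$ this excludes the intersection point $x_i$, and for $N=1$ it excludes $\delta_1\prec_\ri\gamma_1$.

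Suppose that $v_i\in C$ and that $\delta_i$ is essential. The arcs $\delta_i$ and $\psi(\gamma_i)$ can be drawn with disjoint interiors, since $\psi(\Gamma)$ misses the interior of $R$. In the universal cover of $S\setminus P$ fix a lift $\tilde v$ of $v_i$, and let $\tilde\delta$ be the lift of $\delta_i$ that starts at the next lift of $v_i$ to the right. The lift of $\psi(\gamma_i)$ at $\tilde v$ does not cross $\tilde\delta$, while the lift of $T_C(\delta_i)$ at $\tilde v$ ends at the end of $\tilde\delta$ or further to the right. Neither ends on the boundary line through $\tilde v$. Thus
\[ \psi(\gamma_i)\preceq_\ri T_C(\delta_i)\preceq_\ri T_C(\gamma_i), \]
and $c(\psi,C)\leq1$ by \eqref{eq:fdtc}.

Hence $\delta_i$ cuts off an unpunctured disk whenever $v_i$ lies on a component with $c(\psi,C)>1$. The $\delta_i$ are disjoint, so these disks are nested or disjoint. We choose the shadows of the outermost ones.
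\end{proof}

\section{Overtwisted disks and chain left-veering monodromies}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $L$ be a closed braid with respect to $(S,\phi)$. There is an overtwisted disk that meets $B$ in at most $N$ points and $L$ in at most $k$ points if and only if $\phi_L$ is $(N,k)$-chain left-veering.

More precisely, given $k$ and a number $N_C$ for each component $C$ of $B$, the following are equivalent.
\begin{enumerate}
\item $\phi_L$ has a chain with at most $k$ crossings and at most $N_C$ exposed base points on each $C$.
\item Some overtwisted disk meets $L$ in at most $k$ points and each $C$ in at most $N_C$ points.
\end{enumerate}
\end{theorem}

\subsection{From a chain to a disk}

Step 1 below is the movie construction of \cite{IK-twist} with the moves in arbitrary order, and Step 3 follows \cite{IK-cover}. The shadows enter in Step 2.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
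(Step 1): Perform the moves at distinct times, to obtain systems $\Gamma_t\subset S_t$ with $\Gamma_0=\psi(\Gamma_1)$. Let $O$ be the covering of the circle of times whose fiber over $t$ is the set of arcs of $\Gamma_t$. Here an arc is followed through an exchange by its terminal point, and at all other times by its base point. The monodromy of $O$ is a product of transpositions indexed by the edges of a tree, so $O$ is a single circle.

The right moves cut $O$ into intervals on which the terminal point is constant. Call these points $w_1,\dots,w_m$ in cyclic order. Consecutive ones differ, so $m\geq2$. If $w_i=w_j$ with $i\neq j$, then the two closed time intervals are disjoint. After small slides along $\partial S$ we may therefore assume that the $w_i$ are distinct.

Whenever $w_i$ is not a terminal point of $\Gamma_t$, place a short a-arc at $w_i$. We realize a right move by growing the a-arc at the new terminal point backwards along the new arc, joining it to the old arc by a band near the base point, and retracting the resulting a-arc. This gives a positive hyperbolic point. An exchange gives a negative hyperbolic point, and a crossing gives one intersection with $L$.

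The movie traces out a connected oriented embedded surface $D$ with non-empty braided boundary. It has $|\B|+m$ elliptic points and $(|\B|-1)+m$ hyperbolic points, so it is a disk. The separatrices joining the positive hyperbolic points to the $w_i$ form an embedded cycle $G\subset D$, which misses $L$.

(Step 2): Each chosen shadow bounds a half-disk together with a b-arc in a regular page. By a page-preserving isotopy, applied to both $D$ and $L$, we bring these half-disks into standard position in a neighborhood of $B$ on which $\xi=\ker(dz+r^2dt)$. Just outside each half-disk, and in the same page, there is then a graph $r=f(z)$ that misses $D$, where $f$ is a bump function whose support is slightly larger than the shadow.

The graphs $r=sf(z)$, $0\leq s\leq1$, are transverse to $\xi$ and miss $L$. Since the shadows are disjoint, we can use all of them at once. We obtain a link $B'$ that is transversely isotopic to $B$ in $M\setminus L$, for each of the forms $\alpha_\rho$. It meets $D$ only in the exposed base points and in some of the $w_i$.

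(Step 3): We may assume that $D$ is meridional near $B$. Take $\rho$ large, so that $L$ is transverse. The characteristic foliation of $D$ is radial near the elliptic points and $C^1$-close to the open book foliation elsewhere. Hence $G$ persists as a cycle of separatrices that joins positive elliptic and positive hyperbolic points alternately. It bounds a subdisk $\Delta$. By a $C^1$-small isotopy of $B'$ we move its intersections at the $w_i$ to the outside of $\Delta$.

Now $G$ has a thin annular neighborhood in $D$ that misses $B'\cup L$ and along whose boundary the foliation points outwards. By the elimination lemma \cite{Giroux-convex}, an elliptic and a hyperbolic point of the same sign that are joined by a separatrix can be cancelled by an isotopy supported near that separatrix. We cancel all the singular points in the annulus. By the Poincar\'e--Bendixson theorem the annulus then contains a closed leaf parallel to its core. This leaf bounds an overtwisted disk that meets $B'$ only in exposed base points and meets $L$ at most $k$ times. A contact isotopy taking $B'\cup L$ to $B\cup L$ completes the proof.
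\end{proof}

\subsection{Braiding the boundary of a disk}

A \emph{wall} is a half-disk in a page, disjoint from $L$, that is bounded by an interval of $B$ (its \emph{diameter}) and a properly embedded arc (its \emph{rim}). A \emph{system of walls} for a disk $D$ is a finite set of walls in distinct pages, with disjoint diameters, whose rims miss $D$. A point of $D\cap B$ is \emph{exposed} if it lies on no diameter.

\begin{lemma}\label{lem:braid}
Let $D_0$ be an overtwisted disk. There is a disk $D$ bounded by a closed braid, with a system of walls, such that $sl(\partial D,[D])\geq0$, $|D\cap L|=|D_0\cap L|$, and the set of exposed points is $D_0\cap B$.
\end{lemma}

The proof is the braiding procedure of Bennequin \cite{Ben} and Pavelescu \cite{Pav}, arranged so that the binding is crossed only at the very end.

\begin{proof}
The two transverse push-offs of $\partial D_0$ have self-linking numbers $\pm{\rm rot}(\partial D_0)$. Let $K$ be one with $sl\geq0$, and let $D$ be the perturbation of $D_0$ that it bounds. Call a point of $K$ \emph{bad} if $dt\leq0$ on its velocity, and \emph{good} otherwise. In Steps 1--3 we move $K$ by transverse isotopies in $M\setminus(B\cup L)$ and carry $D$ along. This changes neither $sl$ nor $D\cap(B\cup L)$.

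By Gay and Licata \cite[Section 4]{GL}, we may assume that on $M\setminus B$ the structure $\xi$ has a form $\alpha$ with the following properties. Near $B$ it equals $r^{-2}dz+dt$, and $d\alpha$ is positive on the pages. The Liouville field $V$ of its restriction to the pages is gradient-like for a Morse function on every page, and is Morse--Smale on all but finitely many pages. Adding a multiple of $dt$ does not change $V$, so we may also assume that $L$ is transverse.

Let $Z$ be the compact 2-complex formed by the zeros of $V$ and the stable separatrices of its saddles. Every other orbit converges to $B$. Extend $z$ to $M\setminus Z$ so that it is constant on orbits. Then on $M\setminus Z$
\[ \xi=\ker(dz+y\,dt), \]
where by the contact condition $y$ decreases strictly to $0$ along each orbit. Thus $(z,t,y)$ are coordinates away from $B$. To \emph{lower} a point means to decrease $y$. The \emph{curtain} of a set consists of the points obtained from it by lowering. Note that $dz>0$ at bad points outside $Z$, and that lowering preserves transversality wherever $dz>0$.

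We shall use \emph{wrinkles}. Suppose that $K$ crosses a surface with velocity $u$, and that $u'$ points to the same side and has $\alpha(u')>0$. Then a $C^0$-small transverse isotopy changes the velocity at the crossing to $u'$ and creates no new crossing. To see this, add $f(s)(u'-u)$ to $K(s)$ in a chart, where $f$ has small support, $f(0)=0$, $f'(0)=1$ and $-\epsilon\leq f'\leq1$. Both conditions on the velocity are open and convex.

(Step 1): \emph{We remove the bad points from $Z$.}
Generically $K$ meets $Z$ transversely in finitely many points, each on a smooth sheet of stable separatrices. At such a point let $Y$ be tangent to $Z$ with $dt(Y)=1$. We claim that $\alpha(Y)>0$.

The form $\iota_Vd\alpha-\alpha$ vanishes on the pages. Evaluating it on the Reeb field $R_\alpha$ gives
\[ \mathcal L_V\alpha=\alpha-\frac{dt}{dt(R_\alpha)},\qquad dt(R_\alpha)>0. \]
If $\alpha(Y)\leq0$, the value of $\alpha$ on the image of $Y$ under the flow of $V$ therefore tends to $-\infty$. But this image stays bounded, because $Y$ is tangent to the stable manifold of a curve of saddles. This proves the claim. A wrinkle with $u'=u+cY$ and $c$ large makes the crossing good.

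(Step 2): \emph{We make the curtain of the bad set disjoint from $K\cup L$.}
Generically the curtain of a compact neighborhood of the bad set in $K\setminus Z$ meets $K\cup L$ in finitely many points, which are transverse double points of the projection to $(z,t)$. Consider one at which the upper strand is bad.

If the lower strand has $dt>0$, let $Y$ be a vector at the upper point with the same projection as the lower velocity. Since $y$ is larger there, $\alpha(Y)>0$. A wrinkle with $u'=u+cY$, relative to the surface of orbits through the lower strand, makes the upper point good.

Otherwise both projected velocities lie in the quadrant $dz>0$, $dt\leq0$. The one closer to $\partial_z$ crosses the other in the same direction as $\partial_z$ does, so it can be wrinkled to $\partial_z+\epsilon\partial_t$. If it belongs to the upper strand we are done. If not, we are in the previous case.

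(Step 3): \emph{We concentrate the bad points over disjoint intervals of $B$.}
We may assume that $K$ has a good point. Cover the bad set by the interiors of finitely many disjoint arcs of $K$ on which $dz>0$ and whose curtains miss $K\cup L$. On these arcs $t$ is a function of $z$. Choose a $C^0$-small change of these functions, away from the ends, after which $dt/dz>0$ outside the interiors of finitely many short subarcs. We can arrange that the subarcs lie over pairwise disjoint intervals $J\subset B\setminus D$ and that $t$ varies little on each. If we first lower the arcs far enough, then $1+y\,dt/dz$ stays positive during the change. So the change is a transverse isotopy in $M\setminus(B\cup L)$.

(Step 4): \emph{We cross the binding.}
Lower the subarc over $J$ until it is on the only strand of $K\cup L$ in a thin cylinder around $J$. In a page that this strand misses, choose a wall disjoint from $K$ whose diameter is slightly larger than $J$ and misses $D$. Lower the subarc again, so that it lies in a cylinder around $J$ that misses the rim. An isotopy supported near the wall pushes the diameter onto the rim and fixes the rest of $B$. We replace $D$ by its image, which misses the rim.

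Finally replace the subarc by a graph over $J$ with the same ends that makes one more turn around $B$ and has $dt/dz>0$. If the cylinder is thin enough, the straight-line homotopy in the meridian disks is a transverse isotopy. It avoids $L$, the rim, and the part of $B$ outside the diameter. Hence it extends to an ambient isotopy that fixes these sets. Doing this for every $J$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:circles}
In Lemma~\ref{lem:braid} we may also assume that $D$ has an open book foliation without c-circles, and that the walls lie in regular pages.
\end{lemma}

\begin{proof}
We use the finger moves of \cite[Theorem 2.5, Proposition 2.6]{IK-obf}, and check that they can be made to respect $L$ and the walls. Put $D$ in general position. A \emph{tether} is an embedded path in a page, from a point of $B\setminus D$ (its \emph{foot}) to an interior point, that is transverse to the leaves and avoids $\partial D$, $L$ and the rims. Every component of a page cut along a rim meets $B$, so tethers can reach every leaf.

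The finger move along a tether that ends at a local extremum of $t|_D$ replaces the extremum by a saddle and two elliptic points. The finger move along a tether that is transported through a short interval of pages cuts, in those pages, every leaf that the tether crosses, and leads the cut ends to $B$. Neither move creates extrema, closes up a leaf, or changes $D\cap L$. The new elliptic points are arbitrarily close to the foot, and in pages away from the tether they are joined in pairs by small boundary-parallel b-arcs. So either they lie on an existing diameter, or we can cover them by a new small wall. In particular we can remove all extrema without changing the exposed points.

In each page choose a finite system of disjoint tethers that crosses every simple closed curve in $D\cap S_t$. The same system works in all nearby pages. By compactness, finitely many regular times divide the circle of times into intervals, each of which is served by one system. We take the dividing times different from the times of the walls.

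At a dividing time the two systems $\sigma$ and $\sigma'$ may intersect. If so, let $x$ be the first point of $\sigma$ on some tether of $\sigma'$. Cut the tether of $\sigma$ just before $x$, and connect its far part to $B$ alongside $\sigma'$. A push-off of the new system is disjoint from $\sigma$, meets $\sigma'$ fewer times, and still crosses every circle. Repeating this, we pass from $\sigma$ to $\sigma'$ through finitely many systems, each disjoint from the next. We use them during very short overlapping intervals of time.

We now have finitely many disjoint transported tethers, with distinct feet, such that every c-circle meets one of them. The corresponding finger moves remove all c-circles.
\end{proof}

\subsection{From a disk to a chain}

The choice of a tree in Step 1 below is taken from the proof of \cite[Theorem 4.3]{IK-obf}.

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
(Step 1): Let $D$ be as in Lemma~\ref{lem:circles}. Form a graph whose vertices are the negative elliptic points. A negative hyperbolic point between two b-arcs gives an edge, and one between a b-arc and an a-arc gives a half-edge. By \eqref{eq:sl} we have $e_->h_-$. So some component has more vertices than edges and half-edges together. This component is a tree without half-edges. Let $\B$ be its vertex set, and let $\Gamma_t$ be the system of b-arcs in $S_t$ based at $\B$.

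We have $\Gamma_0=\psi(\Gamma_1)$. Since there are no c-circles, every hyperbolic point involves two different leaves. Hence $\Gamma_t$ changes only in the following ways.
\begin{itemize}
\item At a point of $D\cap L$ it may change by a crossing. This happens at most $k$ times.
\item At an edge of the tree it changes by an exchange.
\item At a positive hyperbolic point that involves one arc of $\Gamma_t$ it changes by a right move.
\item At a positive hyperbolic point that involves two arcs $\gamma_i,\gamma_j$ of $\Gamma_t$, these are replaced by arcs $\gamma_i^*,\gamma_j^*$ with the terminal points interchanged. We call this a \emph{double move}.
\end{itemize}

(Step 2): We replace each double move by two right moves. Let $\gamma_i$ end at $w$ and $\gamma_j$ at $w'$. First replace $\gamma_i$ by $\gamma_i^*$, with its terminal point displaced slightly from $w'$ to the right of $\gamma_j$. Then replace $\gamma_j$ by $\gamma_j^*$. Both are right moves. Between them no arc ends near $w$, so $\gamma_j^*$ may end wherever we like near $w$. We say that $w$ is \emph{vacated}. By symmetry we could vacate $w'$ instead.

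The displacements must not accumulate as $t$ goes around the circle. It is enough that every terminal point be unused or vacated at some time, for then we can reset its position at that time. Consider the graph whose vertices are all the terminal points of the $\Gamma_t$ and whose edges are the double moves. We claim that each component contains a point that is unused at some time.

Suppose that a component does not. As in the first half of the proof, form the circle $O$ by following terminal points through exchanges and base points otherwise. Along $O$ the terminal point changes only at double moves and at right moves, and a right move leaves the old terminal point unused. So the terminal point never leaves our component, and there are no right moves. Then the arcs of the $\Gamma_t$ sweep out a closed surface inside $D$, which is impossible.

In each component choose a spanning tree, rooted at a point that is sometimes unused. At each edge of this tree vacate the end further from the root, and at the other edges vacate either end. We obtain a sequence of moves as in Definition~\ref{def:clv}. The claim also shows that it contains a right move.

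(Step 3): In the page of a wall, a b-arc based on the diameter cannot cross the rim, so it cuts off an unpunctured disk inside the wall. For each wall, choose the shadows of the outermost such arcs of $\Gamma_t$. They are pairwise disjoint, also after the small displacements of Step 2, and they contain every point of $\B$ that lies on a diameter. So the exposed base points are among the exposed points of $D$, and there are at most $N_C$ of them on $C$.
\end{proof}

\section{Consequences for depth}\label{sec:depth}

Theorem~\ref{thm:main} gives the following formulas, in which (a) is the case of the empty braid. The bounds (a)--(d) of \cite[Corollary 5.3]{IK-twist} are obtained by replacing ``$=$'' with ``$\leq$'' and ``chain'' with ``twist''.

\begin{corollary}\label{cor:depth}
An open book $(S,\phi)$ supports an overtwisted contact structure if and only if $\phi$ has a chain. A closed braid $L$ is loose if and only if $\phi_L$ has a chain without crossings. Moreover:
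\begin{itemize}
\item[(a)] $\dep(B;M)=\min\{N\mid\phi\mbox{ is $(N,0)$-chain left-veering}\}$.
\item[(b)] $\dep(B;M\setminus L)=\min\{N\mid\phi_L\mbox{ is $(N,0)$-chain left-veering}\}$.
\item[(c)] $\dep(L;M)=\min\{k\mid\phi_L\mbox{ is $(N,k)$-chain left-veering for some }N\}$.
\item[(d)] $\dep(B\cup L;M)=\min\{N+k\mid\phi_L\mbox{ is $(N,k)$-chain left-veering}\}$.
\end{itemize}
\end{corollary}

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:twist} gives:

\begin{corollary}\label{cor:miss}
If $\phi_L$ is $(N,k)$-twist left-veering, then some overtwisted disk meets $B$ in at most $N$ points, meets $L$ in at most $k$ points, and misses every binding component $C$ with $c(\phi_L,C)>1$.
\end{corollary}

\section{The gap between twists and chains}\label{sec:examples}

\subsection{Open books with computable depth}

For $p,q\geq1$, a \emph{block of type $(p,q)$} is a planar surface with boundary components $e,b,a_1,\dots,a_p$, together with the multitwist
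\[ T_e^{-4}\,T_b^{\,q}\,T_{a_1}\cdots T_{a_p}. \]
Let $Q$ be a planar surface with boundary components $C'$, $C''$ and one or two more. Glue a block along its curve $e$ to each of the latter. This gives a planar surface $S$. Let $\phi$ be the product of $T_{C'}^3T_{C''}^3$ and the multitwists of the blocks.

Any finite set $P$ away from the supports of the twists defines a closed braid $L$, with one component for each point, for which $\phi_L$ is the same product of twists. The \emph{strands} of a block are $a_1,\dots,a_p$ and the components of $L$ that come from punctures in that block.

\begin{proposition}\label{prop:blocks}
For these open books and braids the following hold.
\begin{enumerate}
\item For each block, of type $(p,q)$, some overtwisted disk meets its component $b$ once, meets each of its strands $q$ times, and misses the rest of $B\cup L$.
\item For every overtwisted disk there is a block, of type $(p,q)$, such that the disk meets its component $b$ and meets each of its strands at least $q$ times.
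\end{enumerate}
\end{proposition}

\begin{proof}
We build a supporting form in which every block lies in a Lutz tube.

(Step 1): \emph{The tube of a block.}
Let $W$ be the solid torus with coordinates $(w,\theta)$, where $w=\sqrt s\,e^{i\vartheta}$ and $0\leq s\leq\pi$, and with the contact form $\beta=\cos s\,d\theta+\sin s\,d\vartheta$. Put $\nu=pq+1$ and
\[ X=\partial_\vartheta+q\,\partial_\theta,\qquad E=p\,\partial_\vartheta+\nu\,\partial_\theta,\qquad Y=X-4E. \]
Both $(X,E)$ and $(Y,E)$ are integral bases on the tori $\{s={\rm const}\}$. The function $\zeta=w^qe^{-i\theta}$ is the quotient map of the circle action generated by $X$.

Choose a smooth $f:\mathbb C\to\mathbb C$ with $f(\zeta)=\zeta^p$ for $|\zeta|\geq1$, with $f(0)\neq0$, and with exactly $p$ zeros, near which it is holomorphic with non-zero derivative. The pages in $W$ are the level sets of
\[ \tau=\arg\big(wf(\zeta)\big). \]
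The binding consists of the core $b$ and $p$ regular orbits $a_1,\dots,a_p$ of $X$. We have $d\tau(X)=1$, so every other orbit meets each page once, and a page is a copy of the block. For $s\geq1$ we have $\tau=\nu\vartheta-p\theta$ and $d\tau(E)=0$. We place the components of $L$ that belong to the block on regular orbits in $\{s<1\}$.

Let $g(s)=\beta(E)=\nu\cos s+p\sin s$. It has one zero $s_0$ in $[0,\pi]$. This zero lies in $(\pi/2,\pi)$, and $\beta(X)>0$ on $[0,s_0]$. Let $\kappa(s)$ increase from $0$ to $1$ on $[s_0,s_0+\epsilon]$, with $\kappa'\leq2/\epsilon$, and set
\[ H=\beta(X)-4\kappa g,\qquad \alpha=\beta/H. \]
For small $\epsilon$ we have $H\geq\beta(X)>0$ up to $s_0+\epsilon$. Beyond that point $H=\beta(Y)$, a sinusoid that is positive at $s_0$ and at $\pi$. Hence $H>0$ on $W$. The Reeb field of $\alpha$ is
\[ R_\alpha=H(\sin s\,\partial_\vartheta+\cos s\,\partial_\theta)+H'(\cos s\,\partial_\vartheta-\sin s\,\partial_\theta). \]
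It equals $X$ for $s\leq s_0$ and $Y$ for $s\geq s_0+\epsilon$. In between,
\[ d\tau(R_\alpha)=H'g-Hg'=1-4\kappa'g^2>0, \]
because $g=O(\epsilon)$ there. So $\alpha$ is supported by the pages. The same computation gives $(g/H)'<0$, so for $s\geq1$ the pages are oriented by $(E,\partial_s)$. On $\partial W$,
\begin{equation}\label{eq:area}
\alpha(E)=-\frac{\nu}{4\nu-q}>-\frac13 .
\end{equation}

(Step 2): \emph{The closed manifold.}
For each of $C'$ and $C''$ take a thin solid torus $\{s\leq\epsilon\}$ with $\tau=\vartheta$, $E=\partial_\theta$, $Y=\partial_\vartheta+3\partial_\theta$ and $\alpha=\beta/\beta(Y)$. On its boundary $\alpha(E)$ is as close to $1/3$ as we wish.

Glue all the solid tori to $Q\times S^1$, matching $Y$ with $\partial_\tau$ and $E$ with the oriented boundary of $Q$. By \eqref{eq:area} the sum of the values $\alpha(E)$ over the components of $\partial Q$ is positive. Hence $\alpha$ extends over $Q\times S^1$ as $d\tau+\lambda$, where $d\lambda$ is an area form on $Q$. The resulting contact form is supported by an open book with page $S$, and $L$ consists of Reeb orbits.

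To find the monodromy, flow along a vector field that is meridional near the binding, equals $X$ on the bulk of each block, and equals $Y$ over $Q$. With respect to the page framing, a nearby regular orbit is a meridian plus $q$ longitudes at $b$, a meridian plus one longitude at $a_i$, and a meridian plus three longitudes at $C'$ and $C''$. This gives the boundary twists. Across $e$ the field changes by $-4E$, and $E$ points to the right of $\partial_s$. This gives $T_e^{-4}$. So the monodromy is $\phi_L$.

The meridian disk $\{\theta=0\}$ of $W$ is overtwisted. It meets the core once and every regular orbit of $X$ in $q$ points. This proves (1).

(Step 3): \emph{The complement of the cores $b$ is universally tight.}
The field $Y$ generates a circle action on all of $M$. The base of this Seifert fibration is a sphere with two cone points of order $3$ and, for each block, one of order $4\nu-q\geq7$. It is a hyperbolic orbifold, so every fiber has infinite order in $\pi_1(M)$. In particular this holds for the cores.

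Remove thin open tubes around the cores, and cut along the tori $\partial W$, which are pre-Lagrangian. The pieces inside the $W$ are copies of $T^2\times I$ with the form $\beta$, and are universally tight. The remaining piece is Seifert fibered over a disk or an annulus with two cone points, so its boundary is incompressible. On it the Reeb flow is the circle action. Its universal cover is therefore $\Sigma\times\R$ with a form $d\tau+\tilde\lambda$, where $\Sigma$ is a simply connected surface and $d\tilde\lambda>0$. Every compact subset of this cover embeds in the standard contact $\R^3$, so this piece is universally tight too.

Colin's theorem \cite[Th\'eor\`eme 4.2]{Colin} states that a contact 3-manifold is universally tight if cutting it along an incompressible pre-Lagrangian torus leaves universally tight pieces. Applying it to each $\partial W$ proves the assertion.

(Step 4): \emph{The lower bound.}
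Lift an overtwisted disk $D$ to a disk $\tilde D$ in the universal cover $\tilde M$. By Step 3, each component $\tilde W$ of the preimage of a tube is a copy of $D^2\times\R$. We claim that for some $\tilde W$ the disk $\tilde D$ meets \emph{every} orbit of $X$ in $\tilde W\cap\{s<1\}$.

Suppose not, and choose in each $\tilde W$ such an orbit that misses $\tilde D$. The orbit space of $\tilde W\cap\{s<1\}$ is an open disk with area form $d\alpha$. A compactly supported Hamiltonian isotopy of this disk moves the chosen orbit to the center. Since $X$ is the Reeb field, the same Hamiltonian generates a contact isotopy, supported in $\tilde W\cap\{s<1\}$, that moves the chosen orbit to the core of $\tilde W$. Performing all these isotopies, we obtain an overtwisted disk in $\tilde M$ that misses the preimage of the cores. This contradicts Step 3.

In the component $\tilde W$ given by the claim, $b$ lifts to one orbit and each strand of the block lifts to $q$ distinct orbits. Since $\tilde D\to D$ is a bijection, (2) follows.
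\end{proof}

Taking a single block of type $(1,q)$ we obtain:

\begin{corollary}
For every $q\geq1$, the binding of the open book \eqref{eq:example} has depth $q+1$, and its component $a$ is a transverse knot of depth $q$.
\end{corollary}

\subsection{Answer to the question of Ito and Kawamuro}

\begin{theorem}\label{thm:gap}
Let $d\geq3$ and $\ell\geq0$ be integers, and let $d\leq n\leq\infty$. There are a planar open book $(S,\phi)$, independent of $\ell$, and a closed $\ell$-braid $L$ with the following properties.
\begin{enumerate}
\item $\dep(L;M)=0$ and $\dep(B;M)=\dep(B;M\setminus L)=\dep(B\cup L;M)=d$.
\item If $n=\infty$, then $S$ is a sphere with four holes and $\phi_L$ is not $(N,k)$-twist left-veering for any $N$ and $k$.
\item If $n<\infty$, then $\phi_L$ is $(n,\ell)$-twist left-veering, and it is $(N,k)$-twist left-veering only if $N\geq n$ and $k\geq\ell$.
\end{enumerate}
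In particular, in each inequality of \cite[Corollary 5.3]{IK-twist} the difference of the two sides can be any positive integer, or infinite.
\end{theorem}

\begin{proof}
Take a first block of type $(1,d-1)$, without punctures. If $n=\infty$, use no other block and put the $\ell$ punctures in $Q$. If $n<\infty$, add a second block of type $(n-1,1)$ and put the punctures there. Proposition~\ref{prop:blocks} gives (1).

Let $b$ be the core of the first block. On an essential arc in that block with both ends on $b$, the map $\phi_L$ agrees with $T_b^{d-1}$. So $c(\phi_L,b)=d-1>1$ by \eqref{eq:fdtc}. Suppose that $\phi_L$ is $(N,k)$-twist left-veering. Corollary~\ref{cor:miss} gives an overtwisted disk that misses $b$, meets $B$ at most $N$ times and meets $L$ at most $k$ times. By Proposition~\ref{prop:blocks}(2) there must be a second block, and $N\geq n$, $k\geq\ell$. This proves (2) and the second half of (3).

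It remains to find an $(n,\ell)$-twist left-veering arc system when $n<\infty$. Our construction is in the spirit of \cite{IK-visual}. Draw the second block as a round disk with holes $a_1,\dots,a_n$, where $a_n$ is its core, placed counterclockwise along a concentric circle. Put the punctures near the center. Let $A\subset Q$ be a collar of its curve $e$, and choose disjoint bands in $Q$ from the outer edge of $A$ to $C'$ and to $C''$.

Let $v_i$ be the point of $a_i$ nearest to the center. The arc $\gamma_i$ starts at $v_i$, turns left, and passes outwards between $a_{i-1}$ and $a_i$. In $A$ the $n$ arcs are collected into a parallel bundle, which follows the first band to $C'$.

The arc $\phi_L(\gamma_i)$ turns right at $v_i$ and passes outwards between $a_i$ and $\gamma_{i+1}$. It then spirals counterclockwise in $A$ by $4-\frac1n$ turns, follows the first band, and winds three times around $C'$. Draw $\phi_L(\Gamma)$ on the right of $\Gamma$ along the band. The intersections in $A$ all have one sign, those near $C'$ all have the other, and the two systems form no bigon. The first intersection on $\phi_L(\gamma_i)$ is a point $x_i\in\gamma_{i+1}$. So the central $2n$-gon is a boundary based region with $\ell$ punctures.

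The left twist agrees with $\Gamma$ in the block. Outside the block it differs from $\Gamma$ by $4-\frac1n$ counterclockwise turns in $A$ and by the winding around $C'$. We undo both by right moves.

If a bundle leaves $A$ through one band, a right move reroutes its rightmost arc clockwise along the outer edge of $A$ and into the other band. Doing this for all the arcs in turn transfers the bundle. A transfer to the second band and back unwinds one full turn, removes the winding around $C'$, and lets us choose the terminal points freely, in their given order. Moving only the rightmost arc to the second band and back returns it on the left of the bundle, which unwinds $\frac1n$ of a turn.

We unwind one full turn, then $\frac1n$ of a turn $n-1$ times, and then two full turns. This leads to $\Gamma$. At every step we also push the other arcs slightly to the right, and allow for this when choosing the last terminal points. Consecutive systems then meet only in their base points. Hence $\phi_L^{tw}(\Gamma)\ll_\ri\Gamma$, which proves (3).

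For the last assertion, take $\ell=0$ and $n>d$ in (a), (b) and (d), where the difference is $n-d$. In (c) the difference is $\ell$ for finite $n$, and it is infinite for $n=\infty$.
\end{proof}

Our obstruction uses two kinds of binding components, with FDTC equal to one and greater than one. It leaves the following case open.

\begin{question}
Is there an overtwisted open book with connected binding that is not twist left-veering?
\end{question}

\end{document}
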